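\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{A short proof of the formal Geisser--Levine and Bloch--Kato--Gabber theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Morrow's calculation of the pro groups $\{K_n(A/I^s)/p^r\}_s$ for a regular, local, F-finite $\Fp$-algebra $A$, in the stronger form due to Clausen--Mathew--Morrow and L\"uders--Morrow. The point is that, on logarithmic forms, the relative Frobenius factors through a smooth affine group scheme. This reduces the calculation to the classical theorems for regular rings, without topological cyclic homology, syntomic cohomology, rigidity, or excision. Modulo $p$ it also gives explicit bounds, which hold without F-finiteness.
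\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{$K$-theory}
The aim of this note is to deduce the mod $p^r$ $K$-theory of regular formal schemes in characteristic $p$ directly from that of regular schemes. For a local $\Fp$-algebra $S$, symbols define maps
\[K_n(S)/p^r\longleftarrow K_n^M(S)/p^r\xrightarrow{\ \dlog[\cdot]\ }W_r\Omega^n_{S,\log}.\]
Here $K_n^M$ is the improved Milnor $K$-theory of Gabber and Kerz, and $W_r\Omega^n_{S,\log}\subseteq W_r\Omega^n_S$ is the group of sections of the \'etale subsheaf generated by the forms $\dlog[a_1]\cdots\dlog[a_n]$. For regular $S$ these maps are bijective, by the theorems of Geisser--Levine and Bloch--Kato--Gabber and the Gersten conjecture. We prove the following extension to infinitesimal thickenings.

\begin{theorem}[See Thms.~\ref{thm:GL} \& \ref{thm:BKG}]\label{thm:main}
Let $I$ be an ideal of a regular, F-finite $\Fp$-algebra $A$, and suppose that $A/I$ is local. For all $n,r\ge0$, both maps
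\[\{K_n(A/I^s)/p^r\}_s\longleftarrow\{K_n^M(A/I^s)/p^r\}_s\xrightarrow{\ \dlog[\cdot]\ }\{W_r\Omega^n_{A/I^s,\log}\}_s\]
are isomorphisms of pro abelian groups, and $\{K_n(A/I^s)\}_s$ is $p$-torsion-free.
\end{theorem}

This contains the main theorem of Morrow \cite[Thm.~0.1]{Morrow}, in which $A/I$ is assumed to be generalised normal crossing and the two maps are shown to be surjective with equal kernels. His proof uses the cyclotomic trace, the pro Hochschild--Kostant--Rosenberg theorem \cite{DM}, a refinement of McCarthy's theorem \cite{GH11}, and pro excision. It also requires an extension to formal schemes of Illusie's structure theory for logarithmic Hodge--Witt sheaves \cite[\S\S2, 4]{Morrow}.

The stronger statement above is also known. Clausen, Mathew, and Morrow \cite[\S5]{CMM} removed the hypothesis on $A/I$, using their rigidity theorem for the fibre of the cyclotomic trace. L\"uders and Morrow \cite[Thm.~5.5]{LM} showed that the common kernel vanishes, using syntomic and derived de Rham cohomology. Both papers rely on results of \cite{Morrow}.

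What is new here is the proof, which needs none of these tools. Its one deep input, shared with the earlier proofs, is the classical case $I=0$, $r=1$. It also shows how far one must go in the pro systems. Write $I^{[q]}$ for the ideal generated by the $q^{\rm th}$ powers of the elements of $I$.

\begin{theorem}[See \S\ref{sec:bounds}]\label{thm:bounds}
Let $I$ be a proper ideal of a regular local $\Fp$-algebra $A$, not necessarily F-finite, and let $n\ge1$. Then the image of
\[K_n(A/I^{[p^n]};\Z/p)\To K_n(A/I;\Z/p)\]
is generated by symbols, and the map $K_{n-1}(A/I^{[p^n]})[p]\to K_{n-1}(A/I)$ is zero.
\end{theorem}

\subsection{Logarithmic forms and the relative Frobenius}
Let $S^{(1)}$ be the base change of an $A$-algebra $S$ along the Frobenius of $A$. For $S=A/I$, the relative Frobenius $S^{(1)}\to S$ is the projection $A/I^{[p]}\to A/I$. For any $S$, the relative Frobenius kills the differentials coming from $S$. On the groups $\nu^n$ of forms fixed by the inverse Cartier operator, it therefore factors as
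\[\nu^n(S^{(1)})\To\nu^n(S^{(1)}/S)\To\nu^n(S).\]
As a functor of $S$, the middle term is a \emph{smooth affine group scheme} $G^n$ over $A$.

We use this twice. First, the $K$-theory of $A/I$ is the homotopy colimit of the $K$-theories of the essentially smooth local $A$-algebras above it. By Yoneda's lemma $G^n$ has no higher colimits, so the resulting spectral sequence degenerates in the pro sense. Secondly, the local rings of $G^n$ are regular, so the universal logarithmic form on $G^n$ is locally a sum of symbols. Specialising these symbols inverts $\dlog$ modulo $p$. A d\'evissage then passes from $p$ to $p^r$.

Several ingredients are borrowed. The colimit formula for $K$-theory is due to Bhatt and Lurie \cite[App.~A]{EHKSY}, and we include its proof. Such colimits are applied to Milnor $K$-theory in \cite{LM} and to motivic cohomology in \cite{EM}. Relative logarithmic forms are classical \cite[\S0.2.4]{Illusie}, and unipotent groups of this kind over an imperfect base appear in the work of Oesterl\'e \cite{Oesterle} and Kato \cite{Kato}. Specialising a universal class from a smooth scheme is a device familiar from Suslin \cite{Suslin}. The Artin--Rees argument in Lemma~\ref{lem:AR} follows \cite[Prop.~2.5]{GH06} and \cite[Prop.~2.14]{Morrow}, and is given in full.

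\subsection{Guide}
Section~\ref{sec:prelim} states the classical results we use, and Section~\ref{sec:group} constructs $G^n$. Sections~\ref{sec:GL} and \ref{sec:BKG} treat the left and right maps of Theorem~\ref{thm:main} and can be read in either order. Section~\ref{sec:bounds} proves Theorem~\ref{thm:bounds}.

\section{Preliminary notation and results}\label{sec:prelim}
In Theorem~\ref{thm:main} the case $r=0$ is trivial, and localising $A$ at the maximal ideal containing $I$ does not change the rings $A/I^s$. So, until Section~\ref{sec:bounds}, \emph{$A$ is a regular, local, F-finite $\Fp$-algebra, $I$ is a proper ideal, and $r\ge1$}. Regular rings are Noetherian, and F-finite means that the Frobenius $\phi:A\to A$ is finite.

\subsection{Frobenius twists}\label{ss:twists}
For an $A$-algebra $S$, put $S^{(1)}:=A\otimes_{\phi,A}S$. This is an $A$-algebra through the left factor, and it receives the ring map $S\to S^{(1)}$, $x\mapsto1\otimes x$. The \emph{relative Frobenius} is the $A$-algebra map
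\[\rho:S^{(1)}\To S,\qquad a\otimes x\mapsto ax^p.\]
Setting $S^{(0)}:=S$ and $S^{(e+1)}:=(S^{(e)})^{(1)}$ gives a tower $\{S^{(e)}\}_e$ with transition maps $\rho$. For $S=A/I$ this is the tower of quotients
\[A_e:=A/I^{[p^e]}.\]
Since $I$ is finitely generated, $\{A_e\}_e$ and $\{A/I^s\}_s$ are isomorphic pro rings, and we use them interchangeably.

Let $t_1,\dots,t_d\in A$ consist of a regular system of parameters together with lifts of a $p$-basis of $A/\fm$. The map $\phi$ is flat \cite{Kunz}, hence finite free. The monomials in the $t_i$ with all exponents $<p$ form a basis of its closed fibre $A/\fm^{[p]}$, as one sees on the $\fm$-adic graded ring. By Nakayama's lemma they form a basis for $\phi$; that is, the $t_i$ are a $p$-basis of $A$. Thus
\begin{equation}\label{eq:pbasis}
S^{(1)}=S[T_1,\dots,T_d]/(T_1^p-t_1,\dots,T_d^p-t_d),\qquad T_i:=t_i\otimes1.
\end{equation}
In particular $S^{(1)}$ is local whenever $S$ is.

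A local $A$-algebra $P$ is \emph{essentially smooth} if it is a localisation of a smooth $A$-algebra. Each $P^{(e)}$ is then local and essentially smooth, hence regular. If $x:B\to S$ is a map from a smooth $A$-algebra to a local $A$-algebra, we write $B_x$ for the localisation of $B$ at $x^{-1}(\fm_S)$.

\subsection{Logarithmic forms and the $K$-theory of regular rings}
For a map of $\Fp$-algebras $S\to T$, the inverse Cartier operator is the additive map
\[C^{-1}:\Omega^n_{T/S}\To\Omega^n_{T/S}/d\Omega^{n-1}_{T/S},\qquad x\,dy_1\cdots dy_n\mapsto x^p(y_1\cdots y_n)^{p-1}dy_1\cdots dy_n.\]
Put
\[\nu^n(T/S):=\{\omega\in\Omega^n_{T/S}:C^{-1}\omega\equiv\omega\},\qquad\nu^n(T):=\nu^n(T/\Fp).\]
These groups contain the dlog forms.

We write $K(S)$ for the connective $K$-theory spectrum. For local $S$, the improved Milnor group $K_n^M(S)$ is generated by symbols \cite[Thm.~13]{Kerz10}, so each map $K_n^M(A)\to K_n^M(A_e)$ is surjective. For the existence of the maps from $K_n^M(S)$ to $K_n(S)$ and $W_r\Omega^n_S$, see \cite{Kerz10} and \cite[Rem.~1.6]{LM}.

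\begin{theorem}[Geisser--Levine, Bloch--Kato--Gabber, Kerz, et al.]\label{thm:classical}
For every regular local $\Fp$-algebra $P$ and $n\ge0$, the natural maps
\[K_n(P;\Z/p)\longleftarrow K_n^M(P)/p\xrightarrow{\ \dlog\ }\nu^n(P)\]
are isomorphisms.
\end{theorem}
\begin{proof}
We recall the standard reduction to fields, where the statement is \cite[Thm.~8.1]{GL} and \cite[Thm.~2.1]{BK}. By N\'eron--Popescu desingularisation \cite{Popescu}, $P$ is a filtered colimit of local rings of smooth $\Fp$-schemes, so we may assume that it is one. Each of the three groups is then the kernel of the first differential of its Gersten complex, and these differentials agree on symbols up to sign. For $K_n(P;\Z/p)$ this is due to Quillen \cite{Quillen}. For $\nu^n(P)$, which equals $\Omega^n_{P,\log}$ by \cite[0.2.4.2]{Illusie}, it is due to Gros and Suwa \cite{GS}. For $K_n^M(P)/p$ one uses Kerz's Gersten resolution \cite{Kerz09}, \cite[Prop.~10(8)]{Kerz10}, which stays exact modulo $p$ because its terms have no $p$-torsion \cite{Izhboldin}.
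\end{proof}

\subsection{Hodge--Witt groups}
The de Rham--Witt complex $W_r\Omega^\bullet_S$ of an $\Fp$-algebra $S$ \cite{Illusie} is a quotient of $\Omega^\bullet_{W_r(S)}$, is killed by $p^r$, and commutes with filtered colimits. One has $W_1\Omega_S^\bullet=\Omega_S^\bullet$ and $dF=pFd$. Three further facts are needed, and only in \S\ref{ss:generalr}.
\begin{itemize}
\item[(W1)] For an ideal $J\subseteq S$, the kernel of the surjection $W_r\Omega^\bullet_S\to W_r\Omega^\bullet_{S/J}$ is the dg ideal generated by $W_r(J)$ \cite[Lem.~2.4]{GH06}.
\item[(W2)] If $S\to S'$ is \'etale, then so is $W_r(S)\to W_r(S')$, and $W_i\Omega^n_S\otimes_{W_r(S)}W_r(S')=W_i\Omega^n_{S'}$ for $i\le r$ \cite[0.1.5.8, I.1.14]{Illusie}.
\item[(W3)] If $S$ is smooth over $\Fp$, then the kernel of $p^{r-1}$ on $W_r\Omega^n_S$ equals the kernel of the restriction $W_r\Omega^n_S\to\Omega^n_S$ \cite[I.3.4]{Illusie}. By N\'eron--Popescu desingularisation, the same holds for regular $S$.
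\end{itemize}

\subsection{Pro abelian groups}
Pro abelian groups form an abelian category. Kernels and cokernels of maps of towers are computed levelwise, and a tower is zero if each term receives the zero map from a later one. The following d\'evissage will be used three times.

\begin{lemma}\label{lem:devissage}
Let $f_r:M/p^r\to N_r$, for $r\ge1$, be maps of pro abelian groups which fit, for $r\ge2$, into commutative diagrams
\[\begin{CD}
M/p@>{p^{r-1}}>>M/p^r@>>>M/p^{r-1}\\
@V{f_1}VV@V{f_r}VV@V{f_{r-1}}VV\\
N_1@>{v_r}>>N_r@>>>N_{r-1}.
\end{CD}\]
If $f_1$ and all the $v_r$ are injective, then so are all the $f_r$.
\end{lemma}
\begin{proof}
The top row is exact, so by induction the kernel of $f_r$ lies in the image of $M/p$. It vanishes because $v_rf_1$ is injective.
\end{proof}

\section{The group scheme of logarithmic forms}\label{sec:group}
For $n\ge0$ and any $A$-algebra $S$, define the abelian group
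\[G^n(S):=\nu^n(S^{(1)}/S).\]

\begin{proposition}\label{prop:key}
\leavevmode
\begin{enumerate}
\item The map $\rho_*:\nu^n(S^{(1)})\to\nu^n(S)$ factors, naturally in $S$, as a composite of homomorphisms
\[\nu^n(S^{(1)})\xrightarrow{\ \alpha\ }G^n(S)\xrightarrow{\ \beta\ }\nu^n(S).\]
If $S$ is a quotient of $A$, then $\alpha$ is an isomorphism.
\item The functor $G^n$ is represented by a smooth affine $A$-scheme.
\end{enumerate}
\end{proposition}
\begin{proof}
(i): For $x\in S$ we have $d\rho(1\otimes x)=d(x^p)=0$. Hence $\rho_*:\Omega^\bullet_{S^{(1)}}\to\Omega^\bullet_S$ factors through $\Omega^\bullet_{S^{(1)}/S}$, compatibly with $d$ and $C^{-1}$. If $S=A/J$, then the image of $S$ in $S^{(1)}=A/J^{[p]}$ consists of $p^{\rm th}$ powers, so $\Omega^\bullet_{S^{(1)}}=\Omega^\bullet_{S^{(1)}/S}$.

(ii): By (\ref{eq:pbasis}) there is a natural isomorphism of complexes $\Omega^\bullet_{S^{(1)}/S}=S\otimes_{\Fp}D^\bullet$, where $D^n$ is the $\Fp$-vector space with basis
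\[T_1^{a_1}\cdots T_d^{a_d}\,dT_{i_1}\cdots dT_{i_n}\qquad(0\le a_i<p,\quad i_1<\dots<i_n).\]
Choose a basis $\omega_1,\dots,\omega_\ell$ of $D^n$ such that $\omega_{m+1},\dots,\omega_\ell$ is a basis of $dD^{n-1}$. Taking $S=A$, write $C^{-1}\omega_k\equiv\sum_{j\le m}c_{jk}\otimes\omega_j$ with $c_{jk}\in A$. Since $C^{-1}$ is $p$-linear, a form $\sum_kx_k\otimes\omega_k$ with $x_k\in S$ lies in $G^n(S)$ if and only if
\begin{equation}\label{eq:G}
x_j-\sum_{k=1}^\ell c_{jk}x_k^p=0\qquad(j=1,\dots,m).
\end{equation}
The Jacobian matrix of these equations with respect to $x_1,\dots,x_m$ is the identity. They therefore define a smooth closed subscheme of $\mathbb A_A^\ell$.
\end{proof}

\begin{example}
For $d=n=1$, the form $\sum_{k<p}x_kT^kdT$ lies in $G^1$ exactly when $x_{p-1}=x_0^p+tx_1^p+\dots+t^{p-1}x_{p-1}^p$. This is a unipotent group studied by Oesterl\'e \cite{Oesterle}.
\end{example}

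\section{The formal Geisser--Levine theorem}\label{sec:GL}
In this section we prove the assertions of Theorem~\ref{thm:main} which involve Quillen $K$-theory.

\begin{theorem}\label{thm:GL}
For all $n\ge0$ and $r\ge1$, the pro abelian group $\{K_n(A_e)\}_e$ is $p$-torsion-free, and $\{K_n^M(A_e)/p^r\}_e\to\{K_n(A_e)/p^r\}_e$ is an isomorphism.
\end{theorem}

\subsection{Colimits over smooth algebras}
Let $\C$ be the essentially small category of essentially smooth local $A$-algebras $P$ equipped with a local $A$-algebra map $P\to A/I$. Its morphisms are the $A$-algebra maps over $A/I$. If $B$ is a smooth $A$-algebra and $x:B\to A/I$ is an $A$-algebra map, then $B_x\in\C$ and
\begin{equation}\label{eq:yoneda}
\operatorname{Hom}_\C(B_x,P)=\{\text{$A$-algebra maps $B\to P$ lifting $x$}\},
\end{equation}
because an element of $P$ is a unit if its image in $A/I$ is. Every object has the form $B_x$. So $\C$ has an initial object $A$ and binary coproducts $(B\otimes_AB')_{x\otimes x'}$. In particular it is sifted as an $\infty$-category, since its diagonal is a right adjoint and hence cofinal.

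We use two general facts about a functor $E$ from $\C$ to connective spectra. First, since $\C$ is sifted,
\begin{equation}\label{eq:sifted}
\hocolim_\C\Omega^\infty E\simeq\Omega^\infty\hocolim_\C E
\end{equation}
by \cite[Prop.~1.4.3.9]{HA}. Secondly, there is the natural first quadrant Bousfield--Kan spectral sequence
\[E^2_{ij}=H_i(\C;\pi_jE)\Longrightarrow\pi_{i+j}\hocolim_\C E,\]
where $H_i(\C;-)$ is the $i^{\rm th}$ left derived functor of the colimit.

\begin{lemma}[after Bhatt--Lurie]\label{lem:colim}
Let $X$ be a smooth affine $A$-scheme and $e\ge0$.
\begin{enumerate}
\item The map $\hocolim_{P\in\C}X(P^{(e)})\to X(A_e)$ is a weak equivalence, where sets are viewed as discrete spaces.
\item If $X$ is a commutative group scheme, then $H_i(\C;P\mapsto X(P^{(e)}))=0$ for $i>0$.
\item The map $\hocolim_{P\in\C}K(P^{(e)})\to K(A_e)$ is an equivalence of spectra.
\end{enumerate}
\end{lemma}
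\begin{proof}
(i): The functor $S\mapsto X(S^{(1)})$ is the Weil restriction of $X$ along the finite free map $\phi$, so it is again a smooth affine $A$-scheme \cite[\S7.6]{BLR}. We may therefore assume that $e=0$. Write $X=\Spec B$. By (\ref{eq:yoneda}),
\[X(P)=\coprod_{x\in X(A/I)}\operatorname{Hom}_\C(B_x,P).\]
The homotopy colimit of $\operatorname{Hom}_\C(B_x,-)$ is the nerve of a category with an initial object, so it is contractible.

(ii): Apply (i) and (\ref{eq:sifted}) to the Eilenberg--MacLane spectra of the groups $X(P^{(e)})$.

(iii): All the rings are local, so $K_0=\Z$ is constant on the contractible category $\C$. It remains to treat the connected covers $K_{\ge1}$. Apply (i) to the terms $GL_N^m$ of the bar construction of $GL_N$, then take the geometric realisation and let $N\to\infty$. This gives $\hocolim_PBGL(P^{(e)})\simeq BGL(A_e)$. The natural map $BGL(S)\to BGL(S)^+=\Omega^\infty K_{\ge1}(S)$ is an isomorphism on integral homology, and homotopy colimits preserve such maps. By (\ref{eq:sifted}),
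\[\Omega^\infty\hocolim_PK_{\ge1}(P^{(e)})\To\Omega^\infty K_{\ge1}(A_e)\]
is thus a homology isomorphism between connected $H$-spaces, and hence a weak equivalence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:GL}}
\begin{proof}
The rings $P^{(e)}$ are regular and local. Hence Theorem~\ref{thm:classical} and Lemma~\ref{lem:colim}(iii), taken modulo $p$, give a tower of first quadrant spectral sequences
\begin{equation}\label{eq:ss}
E^2_{ij}(e)=H_i(\C;P\mapsto\nu^j(P^{(e)}))\Longrightarrow K_{i+j}(A_e;\Z/p)
\end{equation}
with transition maps induced by $\rho$. By Proposition~\ref{prop:key}, applied to $S=P^{(e)}$, the transition map on $E^2_{ij}$ factors through $H_i(\C;P\mapsto G^j(P^{(e)}))$. So Lemma~\ref{lem:colim}(ii) shows that
\begin{equation}\label{eq:zero}
E^2_{ij}(e+1)\To E^2_{ij}(e)\quad\text{is zero for }i>0.
\end{equation}
Only finitely many terms contribute to each degree. The edge map $\{E^2_{0n}(e)\}_e\to\{K_n(A_e;\Z/p)\}_e$ is therefore an isomorphism.

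By Theorem~\ref{thm:classical}, this edge map is the composite
\[\Big\{\operatorname*{colim}_{P\in\C}K_n^M(P^{(e)})/p\Big\}_e\To\{K_n^M(A_e)/p\}_e\To\{K_n(A_e)/p\}_e\To\{K_n(A_e;\Z/p)\}_e.\]
The first arrow is surjective, as the object $P=A$ shows, and the last is injective. Hence all three arrows are isomorphisms. For $n\ge1$ the cokernel of the last is $\{K_{n-1}(A_e)[p]\}_e$, which proves $p$-torsion-freeness in every degree.

Now put $M=\{K_n^M(A_e)\}_e$ and $N=\{K_n(A_e)\}_e$. We have shown that $M/p\cong N/p$. The cokernel of $M\to N$ thus vanishes modulo $p$, and hence modulo $p^r$, so $M/p^r\to N/p^r$ is surjective. Since $N$ is $p$-torsion-free, $p^{r-1}:N/p\to N/p^r$ is injective. Lemma~\ref{lem:devissage} shows that $M/p^r\to N/p^r$ is injective.
\end{proof}

\section{The formal Bloch--Kato--Gabber theorem}\label{sec:BKG}
The following result completes the proof of Theorem~\ref{thm:main}.

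\begin{theorem}\label{thm:BKG}
For all $n\ge0$ and $r\ge1$, the map
\[\dlog[\cdot]:\{K_n^M(A_e)/p^r\}_e\To\{W_r\Omega^n_{A_e,\log}\}_e\]
is an isomorphism.
\end{theorem}

\subsection{An inverse to dlog ($r=1$)}

\begin{proposition}\label{prop:sigma}
For every proper ideal $J\subseteq A$ there is a map of sets
\[\sigma_J:\nu^n(A/J^{[p]})\To K_n^M(A/J)/p\]
such that $\dlog\circ\,\sigma_J$ and $\sigma_J\circ\dlog$ are the maps induced by $A/J^{[p]}\to A/J$ on $\nu^n$ and on $K_n^M/p$ respectively. Consequently $\dlog:\{K_n^M(A_e)/p\}_e\to\{\nu^n(A_e)\}_e$ is an isomorphism.
\end{proposition}
\begin{proof}
Write $G^n=\Spec B$. Let $S$ be a local $A$-algebra, and view $g\in G^n(S)$ as a map $B\to S$. Then $g$ is the image of the tautological point $u\in G^n(B_g)$ under $B_g\to S$. The local ring $B_g$ is regular, so Theorem~\ref{thm:classical} allows us to define
\[\sigma(g):=\text{the image of }\dlog^{-1}(\beta(u))\in K_n^M(B_g)/p\text{ in }K_n^M(S)/p.\]
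By construction $\dlog\circ\,\sigma=\beta$. Moreover $\sigma$ is natural for local maps $S\to S'$, since these do not change $B_g$.

Take $S=A/J$ and put $\sigma_J:=\sigma\circ\alpha$. Then $\dlog\circ\,\sigma_J=\beta\alpha=\rho_*$, which is the first identity. For $J=0$ it says that $\sigma_0$ is the inverse of the isomorphism $\dlog:K_n^M(A)/p\to\nu^n(A)$. Given $x\in K_n^M(A/J^{[p]})/p$, choose a lift $\tilde x\in K_n^M(A)/p$. By naturality, $\sigma_J(\dlog x)$ is the image of $\sigma_0(\dlog\tilde x)=\tilde x$ in $K_n^M(A/J)/p$. This is the second identity, and in particular $\sigma_J(0)=0$.

With $J=I^{[p^e]}$, the two identities show that each transition map kills the kernel and the cokernel of $\dlog$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BKG} ($r\ge1$)}\label{ss:generalr}
Fix $n$ and put $N_r:=\{W_r\Omega^n_{A_e}\}_e$. By (W3), lifting a form and multiplying it by $p^{r-1}$ defines an injective $W_r(A)$-linear map
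\[v_r:\Omega^n_A\To W_r\Omega^n_A.\]
Choose generators $b_1,\dots,b_c$ of $I$, and let $\fa\subseteq W_r(A)$ be the ideal generated by $[b_1],\dots,[b_c]$.

\begin{lemma}\label{lem:AR}
The natural maps identify $N_r$ with $\{W_r\Omega^n_A/\fa^sW_r\Omega^n_A\}_s$ and $N_1$ with $\{\Omega^n_A/\fa^s\Omega^n_A\}_s$. The induced map $v_r:N_1\to N_r$ is injective.
\end{lemma}
\begin{proof}
The ideal $\fa^s$ kills $W_r\Omega^n_{A/I^s}$. Conversely, let $q=p^e\ge(s+1)p^{r-1}$. The ideal $W_r(I^{[q]})$ is additively generated by the elements
\[V^i[ab_j^q]=[b_j]^{q/p^i}V^i[a]\qquad(a\in A,\ 0\le i<r),\]
which lie in $\fa^{s+1}$. By (W1) and the Leibniz rule, the kernel of $W_r\Omega^n_A\to W_r\Omega^n_{A_e}$ lies in $\fa^sW_r\Omega^n_A$. This gives the first identification. The second is the case $r=1$, since $\fa^s\Omega^n_A=I^s\Omega^n_A$.

Injectivity now follows from the Artin--Rees lemma, once we know that $W_r\Omega^n_A$ is a finite module over a Noetherian ring $W_r(A)$. The ideals $V^iW_{r-i}(A)$ filter $W_r(A)$ with graded pieces $\phi^i_*A$, and $\phi$ is finite. So $W_r(A)$ is Noetherian, and the ring map $F^r:W_{2r}(A)\to W_r(A)$ is finite. As $dF^r=p^rF^rd=0$, the module $W_r\Omega^n_A$ is a quotient of the finite module $\Omega^n_{W_r(A)/W_{2r}(A)}$.
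\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BKG}]
Put $M:=\{K_n^M(A_e)\}_e$, and let $f_r:M/p^r\to N_r$ be $\dlog[\cdot]$. Together with the $v_r$ and the restriction maps $N_r\to N_{r-1}$, these form diagrams as in Lemma~\ref{lem:devissage}. They commute, as one checks on symbols lifted to $A$. The map $f_1$ is injective by Proposition~\ref{prop:sigma}, and the $v_r$ are injective by Lemma~\ref{lem:AR}. Hence every $f_r$ is injective.

It remains to show that forms which are \'etale locally sums of symbols lie in the image of $f_r$. Let $A'$ be a strict henselisation of $A$. It is regular, local, and faithfully flat over $A$. As it is ind-\'etale over $A$, the map $\rho:A'^{(1)}\to A'$ is an isomorphism. So $A'$ is F-finite, with the same $p$-basis as $A$. We denote by a prime the objects attached to $(A',IA')$, and put
\[\overline M:=\Coker(M\to M'),\qquad\overline N_r:=\Coker(N_r\to N'_r).\]
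We check the hypotheses of Lemma~\ref{lem:devissage} for the induced maps $\bar f_r:\overline M/p^r\to\overline N_r$ and $\bar v_r:\overline N_1\to\overline N_r$.

\emph{The map $\bar f_1$ is injective.} In the coordinates of Proposition~\ref{prop:key}, the map $\Omega^n_{A_{e+1}}\to\Omega^n_{A'_{e+1}}$ is the inclusion $A_e^\ell\subseteq(A'_e)^\ell$. On both sides, $\nu^n$ is cut out by the same equations (\ref{eq:G}). Hence
\[\nu^n(A'_{e+1})/\nu^n(A_{e+1})\To\Omega^n_{A'_{e+1}}/\Omega^n_{A_{e+1}}\]
is injective. By Proposition~\ref{prop:sigma} for $A$ and $A'$, these maps assemble to $\bar f_1$.

\emph{The maps $\bar v_r$ are injective.} The map $W_r(A)\to W_r(A')$ is flat by (W2), and it is surjective on spectra because $A\to A'$ is. It is thus faithfully flat, so it is injective with flat cokernel $Q$. By (W2) and Lemma~\ref{lem:AR}, $v'_r$ is obtained from $v_r:N_1\to N_r$ by applying $-\otimes_{W_r(A)}W_r(A')$. Therefore $N_r\to N'_r$ is injective, and so is $\bar v_r=v_r\otimes_{W_r(A)}Q$.

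By Lemma~\ref{lem:devissage}, $\bar f_r$ is injective. The snake lemma for
\[\begin{CD}
@.M/p^r@>>>M'/p^r@>>>\overline M/p^r@>>>0\\
@.@V{f_r}VV@V{f'_r}VV@V{\bar f_r}VV@.\\
0@>>>N_r@>>>N'_r@>>>\overline N_r@>>>0
\end{CD}\]
then shows that $\Coker f_r\to\Coker f'_r$ is injective. As $A'_e$ is strictly henselian, every element of $W_r\Omega^n_{A_e,\log}$ becomes a sum of dlog forms over $A'_e$. So $\{W_r\Omega^n_{A_e,\log}\}_e$ maps to zero in $\Coker f'_r$, and hence in $\Coker f_r$. It is therefore the image of $f_r$.
\end{proof}

\section{A further application: uniform bounds}\label{sec:bounds}
The vanishing (\ref{eq:zero}) takes a single Frobenius step, whatever $A$ and $I$ are. This uniformity lets us pass to filtered colimits.

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Suppose first that $A$ is F-finite. The spectral sequence (\ref{eq:ss}) gives a filtration
\[F_0(e)\subseteq\dots\subseteq F_n(e)=K_n(A_e;\Z/p).\]
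Here $F_0(e)$ is the image of the edge map, which is the subgroup generated by symbols. By (\ref{eq:zero}), the transition map sends $F_i(e+1)$ into $F_{i-1}(e)$ for $i>0$. Hence $K_n(A_n;\Z/p)$ maps into $F_0(0)$, and it maps onto this subgroup because symbols lift.

In general, use N\'eron--Popescu desingularisation to write $A$ as a filtered colimit, along local maps, of local rings $P_\lambda$ of smooth $\Fp$-schemes. These are F-finite. If $I_\lambda\subseteq P_\lambda$ is the preimage of $I$, then $A/I^{[p^e]}=\operatorname{colim}_\lambda P_\lambda/I_\lambda^{[p^e]}$ for each $e$. The first assertion follows because $K$-theory commutes with filtered colimits.

The second assertion follows from the first, since the natural Bockstein map $K_n(-;\Z/p)\to K_{n-1}(-)[p]$ is surjective and kills symbols.
\end{proof}

\end{document}
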